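\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\CI}{\textup{\textbf{C1}}}
\newcommand{\KS}{\textup{\textbf{KS}}}
\newcommand{\ND}{\textup{\textbf{ND}}}

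\title{Rare Degrees in Recursive Trees with Fitnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider recursive trees in which, at each step, a vertex is chosen with probability proportional to an arbitrary function of its degree and its random weight, and receives $\ell$ children. Under a Malthusian condition, Iyer proved that the proportion of vertices with a fixed degree and with weight in a fixed set converges to the value given by an explicit law $p$. We determine how rare a set of degrees and weights may be for $p$ to remain accurate. Under a Kesten--Stigum condition, the number of vertices in an arbitrary set $A_t$ at step $t$ is asymptotic in probability to $\ell t\,p(A_t)$ whenever this quantity diverges. If the reciprocal fitnesses of a vertex are square summable with positive probability, as in linear preferential attachment, that condition is also necessary. Under Iyer's condition alone, we find deterministic asymptotics for all such counts, and an explicit range in which they agree with $p$. We also give almost sure versions that are uniform in the degree, with thresholds of optimal order, and a weak law for the partition function that requires no growth condition.
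\end{abstract}

\section{Introduction}

A \emph{recursive tree} is a rooted tree grown by repeatedly attaching new vertices to those already present. If the parent is drawn with probability proportional to its degree, one obtains the \emph{preferential attachment} tree, which Barab\'asi and Albert \cite{BA} proposed as an explanation for power laws in networks. Rudas, T\'oth and Valk\'o \cite{RTV} found the limiting degree distribution for a general function of the degree. Models in which vertices also carry random weights include the \emph{Bianconi--Barab\'asi model} \cite{BB,BCDR,DMM} and preferential attachment with \emph{additive fitness} \cite{Bh,LO}. Iyer \cite{Iy} brought these models together. Using Nerman's theorem on Crump--Mode--Jagers processes \cite{Ne}, he proved under a Malthusian condition that the proportion of vertices with a given degree and with weight in a given set converges almost surely.

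That theorem concerns a fixed degree, whereas a power law is a statement about large degrees. One would like to know whether the limit still predicts the number of vertices when the degree grows with the size $t$ of the tree, up to the point where only a few vertices are predicted. The results we know of concern particular attachment rules. For linear preferential attachment without weights, Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{BRST} treat degrees up to $t^{1/15}$. Brightwell and Luczak \cite{BL} reach $(t/\log t)^{1/3}$ for individual degrees and $t^{1/2}/\log^{13/2}t$ for tails, with explicit error bounds; see also \cite{WR}. Eslava, Lodewijks and Ortgiese \cite{ELO} treat logarithmic degrees in \emph{weighted recursive trees} with bounded weights. For additive fitness, Lo \cite{Lo} gives rates of convergence, and Lodewijks and Ortgiese \cite{LO} study the largest degree.

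In this paper we study the question for arbitrary fitness functions and arbitrary sets of degrees and weights. The answer is governed by an $x\log x$ condition which is invisible at fixed degrees.

\subsection{Notation}
We write $\N_0=\{0,1,\dots\}$, $\R_+=[0,\infty)$ and $\bS=\N_0\times\R_+$. All sets and functions are Borel, $\Leb$ is Lebesgue measure, and $q(\phi)=\int\phi\,\dd q$ for a measure $q$. We write $\E[Y;\Gamma]=\E[Y\one_\Gamma]$, and set $1/0=\infty$ and $\sup\varnothing=0$. Steps are denoted by $t$ and continuous time by $T$. In almost sure statements, implicit constants may be random.

\subsection{Description of Model}
Fix a probability measure $\mu$ on $\R_+$, a \emph{fitness function} $f:\bS\to\R_+$ and an integer $\ell\ge1$. Let $W$ have law $\mu$, and assume that $f(0,W)>0$ almost surely. Vertices carry independent weights with law $\mu$. A vertex with $k\ell$ children and weight $w$ is in \emph{state} $(k,w)$ and has \emph{fitness} $f(k,w)$. The tree $\cT_0$ is a single vertex, and the \emph{partition function} $\cZ_t$ is the total fitness of $\cT_t$. We obtain $\cT_{t+1}$ from $\cT_t$ as follows:
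\begin{enumerate}
\item[(i)] Choose a vertex with probability equal to its fitness divided by $\cZ_t$.
\item[(ii)] Give it $\ell$ new children.
\end{enumerate}
This is the $(\mu,f,\ell)$-\emph{recursive tree with independent fitnesses}, or RIF tree, of \cite{Iy}.

\subsection{Quantities of Interest}
For $A\subseteq\bS$, let $N(t,A)$ be the number of vertices of $\cT_t$ whose state lies in $A$. For $\phi:\bS\to\R_+$, let $N(t,\phi)$ be the sum of $\phi$ over the states of the vertices. For $B\subseteq\R_+$, put
\[
A_{k,B}=\{k\}\times B,\qquad A_{\ge k,B}=\{k,k+1,\dots\}\times B .
\]
Let $E_0,E_1,\dots$ be standard exponential variables, independent of each other and of $W$, and let $\tau_k=\sum_{i<k}E_i/f(i,W)$. Define
\[
m(\lambda)=\ell\sum_{k\ge1}\E[e^{-\lambda\tau_k}]=\ell\,\E\Big[\sum_{k\ge1}\prod_{i<k}\frac{f(i,W)}{f(i,W)+\lambda}\Big],\qquad \alpha=\inf\{\lambda>0:m(\lambda)\le1\}.
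\]
\emph{We assume throughout that $0<\alpha<\infty$.} This excludes only the case where the tree is a path, and the case $m\equiv\infty$. By monotone convergence, $m(\alpha)\le1$. The candidate limit is the probability measure $p$ on $\bS$ given by
\[
p(A_{k,B})=\E\big[e^{-\alpha\tau_k}-e^{-\alpha\tau_{k+1}};W\in B\big]=\E\Big[\frac{\alpha}{f(k,W)+\alpha}\prod_{i<k}\frac{f(i,W)}{f(i,W)+\alpha};W\in B\Big].
\]
Our results involve three further quantities:
\[
X=\ell\sum_{k\ge1}e^{-\alpha\tau_k},\qquad b=\ell\sum_{k\ge1}\E[\tau_ke^{-\alpha\tau_k};\tau_k<\infty],\qquad D(x)=\E[X\log^+(X\wedge x)].
\]
For $x\ge1$ we have $D(x)=\int_1^x\E[X;X>y]\,\dd y/y$. Thus $D$ is non-decreasing, and $D(cx)-D(x)\to0$ as $x\to\infty$ for every $c>0$.

\subsection{Open Problems}
Conjectures 1.1 and 1.2 of \cite{Iy} state that $N(t,A_{k,B})/(\ell t)\to p(A_{k,B})$ and $\cZ_t/t\to\alpha$ almost surely. Here we ask for much more than convergence on fixed sets. We say that the tree satisfies the \emph{whole-range law} if
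\begin{equation}\label{eq:law}
\frac{N(t,A_t)}{\ell t\,p(A_t)}\longrightarrow1\quad\text{in probability}
\end{equation}
for every deterministic sequence of sets $A_t\subseteq\bS$ with $t\,p(A_t)\to\infty$. This last restriction cannot be dropped, since $N(t,A_t)$ is an integer. Which trees satisfy the whole-range law? For the others, how far does \eqref{eq:law} extend, and what replaces it?

\subsection{Technical Conditions and Overview of Results}
We use three conditions. The first is the hypothesis of the main theorem of \cite{Iy}.
\begin{itemize}
\item[\CI] There is $\beta>0$ with $1<m(\beta)<\infty$.
\item[\KS] $m(\alpha)=1$, $b<\infty$ and $\E[X\log^+X]<\infty$.
\item[\ND] $\PP\big(\sum_{k\ge0}f(k,W)^{-2}<\infty\big)>0$.
\end{itemize}
Condition \CI{} implies that $\beta<\alpha$, $m(\alpha)=1$ and $b<\infty$. The Kesten--Stigum condition \KS{} allows $m(\lambda)=\infty$ for all $\lambda<\alpha$. The non-degeneracy condition \ND{} is used only for converse statements. The paper is organised as follows.

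\medskip\noindent\textbf{Section \ref{sec:pos}:} We assume \CI{} or \KS{}.
\begin{itemize}
\item Theorem \ref{th:range} proves \eqref{eq:law} whenever $t\,p(A_t)\ge n_t\to\infty$ and $D(t)-D(n_t)\to0$. In particular, \KS{} implies the whole-range law. The theorem also gives almost sure convergence, uniformly in the degree, and contains \cite[Theorem~2.1]{Iy}.
\item Theorem \ref{th:general} gives deterministic asymptotics for $N(t,A_t)$ with no restriction involving $D$. Theorem \ref{th:parti} shows that $\cZ_t/t\to\alpha$ in probability.
\item The main difficulty is that $f$ may be very irregular. A state may be occupied only briefly, and births may come in bursts, so a given step might be atypical. We first prove the law at most continuous times. We then show that step $t$ avoids the exceptional times, by delaying one subtree relative to the rest.
\end{itemize}
\textbf{Section \ref{sec:neg}:} We consider trees for which \KS{} fails.
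\begin{itemize}
\item Under \ND{}, Theorem \ref{th:converse} shows that \KS{} is necessary for the whole-range law, and that the range in Theorem \ref{th:range} is exact when \CI{} holds.
\item Theorem \ref{th:log} shows that $p$ always gives the correct tail counts up to a factor $t^{o(1)}$. When both \CI{} and \KS{} fail, we obtain no finer asymptotics, and we do not decide convergence at fixed degrees.
\end{itemize}
\textbf{Section \ref{sec:ex}:} We make the criterion explicit for affine fitness functions. We also show that the almost sure thresholds have optimal order, and that \ND{} cannot be removed from the converse.

\section{Analysis of RIF Trees assuming C1 or KS}\label{sec:pos}

\subsection{Continuous Time Embedding and Main Results}
We use the standard embedding, as in \cite{RTV,Iy}. Each individual $x$ of the Ulam--Harris tree receives an independent copy of $(W,E_0,E_1,\dots)$, called its \emph{career}. It has $\ell$ children at each finite age $\tau_k$, $k\ge1$. Thus its reproduction process and its state at age $a\ge 0$ are copies of
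\[
\xi=\ell\sum_{k\ge1:\,\tau_k<\infty}\delta_{\tau_k},\qquad S(a)=\big(\#\{k\ge1:\tau_k\le a\},W\big).
\]
Note that $X=\int e^{-\alpha s}\xi(\dd s)$ and
\begin{equation}\label{eq:p}
p(A)=\int_0^\infty\alpha e^{-\alpha a}\,\PP(S(a)\in A)\,\dd a .
\end{equation}
The root is born at time $0$. Let $\sigma_x\in[0,\infty]$ be the birth time of $x$, and $V(T)$ the number of individuals born by time $T$. For $\lambda>\alpha$ we have $\E V(T)\le e^{\lambda T}/(1-m(\lambda))<\infty$. Also $V(T)\to\infty$, since every individual has a child.

Let $0=T_0<T_1<\cdots$ be the times at which births occur. The family tree at time $T_t$ is identified with $\cT_t$. Write $\cZ(T)$ for the total fitness at time $T$, with $\cZ(T)=0$ for $T<0$. In the natural filtration of the growing weighted tree, the points $T_t$ have intensity $\cZ(T-)$. The variables $e_t=\cZ_t(T_{t+1}-T_t)$ are independent standard exponentials.

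We also number the individuals $v=0,1,\dots$ in order of birth. In this order their careers are again independent and identically distributed. If $\cF_n$ is generated by the careers of $0,\dots,n-1$, then $\sigma_n$ is $\cF_n$-measurable and the career of $n$ is independent of $\cF_n$.

\begin{theorem}[Range of validity of the limiting degree distribution]\label{th:range}
Assume \CI{} or \KS{}. Let $1\le n_t\le t$ satisfy $n_t\to\infty$ and
\begin{equation}\label{eq:range}
D(t)-D(n_t)\longrightarrow0,
\end{equation}
which is automatic under \KS{}. Fix $B\subseteq\R_+$.
\begin{enumerate}
\item For all sets $A_t\subseteq\bS$ with $t\,p(A_t)\ge n_t$, the convergence \eqref{eq:law} holds.
\item If $n_t/\log\log t\to\infty$, then almost surely
\[
\sup_{k:\ t\,p(A_{\ge k,B})\ge n_t}\Big|\frac{N(t,A_{\ge k,B})}{\ell t\,p(A_{\ge k,B})}-1\Big|\longrightarrow0 .
\]
\item If $n_t/\log t\to\infty$ and $f(0,\cdot)$ is bounded on $B$, the same holds with $A_{k,B}$ in place of $A_{\ge k,B}$.
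\end{enumerate}
\end{theorem}

\begin{remark}
The choice $n_t=\eps t$ always satisfies \eqref{eq:range}. Applying Assertion 2 to $k$ and $k+1$ then gives \cite[Theorem~2.1]{Iy}, and extends it to Condition \KS{}. For independent samples, a $\log\log t$ threshold for uniform ratio convergence is classical \cite{We}.
\end{remark}

To go beyond \eqref{eq:range}, we need the precise growth of the population.

\begin{prop}\label{pr:growth}
Suppose that $m(\alpha)=1$ and $b<\infty$.
\begin{enumerate}
\item Almost surely, $e^{-\alpha T}V(T)$ has a finite limit. The limit is almost surely positive if $\E[X\log^+X]<\infty$, and almost surely zero otherwise.
\item Under \CI{} or \KS{}, there is a deterministic function $u(T)=e^{\alpha T-\psi(T)}$ such that
\[
V(T)/u(T)\to\cW\in(0,\infty)\quad\text{almost surely}.
\]
Here $\psi\in C^1(\R)$ vanishes on $(-\infty,0]$, $|\psi'|\le\alpha/2$, and $\psi'(T)\to0$ as $T\to\infty$. Under \KS{} we take $\psi=0$. Moreover, as $T'\to\infty$, uniformly in $T\ge T'$,
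\begin{equation}\label{eq:psi}
\psi(T)-\psi(T')=\frac{1+o(1)}{\alpha b}\big(D(u(T))-D(u(T'))\big)+o(1).
\end{equation}
\end{enumerate}
\end{prop}

Fix such a function $u$, and define $\theta_t$ by $u(\theta_t)=\ell t$. We have
\begin{equation}\label{eq:u}
\frac\alpha2\le\frac{u'}{u}\le\frac{3\alpha}2,\qquad \frac{u'(y+h)}{u(y)}\xrightarrow{y\to\infty}\alpha e^{\alpha h},\qquad \cW e^{\alpha(T_t-\theta_t)}\xrightarrow{t\to\infty}1\ \text{ a.s.},
\end{equation}
where the first limit is locally uniform in $h$, and the second follows from $V(T_t)=\ell t+1$. In particular, $T_t\sim\alpha^{-1}\log t$. Define deterministic measures on $\bS$ by
\[
Q^T(A)=\int_0^\infty u'(T-a)\,\PP(S(a)\in A)\,\dd a,\qquad Q_t=Q^{\theta_t}.
\]
The measure $Q_t$ has mass $\ell t$. By \eqref{eq:p}, \eqref{eq:u} and Scheff\'e's lemma, $Q_t(A)/(\ell t)\to p(A)$ for fixed $A$. Under \KS{}, $Q_t=\ell t\,p$ exactly.

\begin{theorem}[Asymptotics in the whole range]\label{th:general}
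Assume \CI{} or \KS{}, and fix $B\subseteq\R_+$.
\begin{enumerate}
\item If $Q_t(A_t)\to\infty$, then $N(t,A_t)/Q_t(A_t)\to1$ in probability. More generally, let $\phi_t\ge0$ satisfy $0<Q_t(\phi_t)<\infty$ and
\begin{equation}\label{eq:lind}
Q_t\big(\phi_t\one_{\{\phi_t>\eps Q_t(\phi_t)\}}\big)=o(Q_t(\phi_t))\quad\text{for every }\eps>0.
\end{equation}
Then $N(t,\phi_t)/Q_t(\phi_t)\to1$ in probability.
\item If $n_t/\log\log t\to\infty$, then almost surely
\[
\sup_{k:\ Q_t(A_{\ge k,B})\ge n_t}\Big|\frac{N(t,A_{\ge k,B})}{Q_t(A_{\ge k,B})}-1\Big|\longrightarrow0 .
\]
\item If $n_t/\log t\to\infty$ and $f(0,\cdot)$ is bounded on $B$, the same holds with $A_{k,B}$ in place of $A_{\ge k,B}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Weak law for the partition function]\label{th:parti}
Under \CI{} or \KS{}, $\cZ_t/t\to\alpha$ in probability.
\end{theorem}

\begin{remark}
The strong law \cite[Theorem~2.4]{Iy} assumes in addition that $f(k,W)\le Ck+\varphi(W)$, with $C<\alpha$ and $\E\varphi(W)<\infty$. Without an additional assumption, almost sure convergence can fail. Take $\ell\ge2$, $f(k,w)=w\one_{\{k=0\}}$, $W>0$ and $\E W=\infty$. Then \CI{} and \KS{} hold, but $\cZ_t\ge W_{\ell t}$, so $\limsup\cZ_t/t=\infty$ almost surely.
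\end{remark}

\begin{proof}[Proof of Theorem \ref{th:range}, given Proposition \ref{pr:growth} and Theorem \ref{th:general}]
It suffices to show that $Q_t(A)\sim\ell t\,p(A)$, uniformly over sets with $t\,p(A)\ge n_t$. Fix $\delta\in(0,1)$ and define $y_t$ by $u(y_t)=\delta n_t$. By \eqref{eq:range} and \eqref{eq:psi}, $\psi(\theta_t)-\psi(y)\to0$ uniformly in $y\in[y_t,\theta_t]$. Hence
\[
u'(\theta_t-a)=(1+o(1))\,\ell t\,\alpha e^{-\alpha a}\quad\text{uniformly in }0\le a\le\theta_t-y_t.
\]
Larger ages contribute at most $u(y_t)=\delta n_t$ to $Q_t(A)$. By \eqref{eq:p}, they contribute at most $\ell te^{-\alpha(\theta_t-y_t)}\sim\delta n_t$ to $\ell t\,p(A)$. Since $\delta$ is arbitrary, the claim follows.
\end{proof}

\subsection{Growth of the Crump--Mode--Jagers Process}
We now prove Proposition \ref{pr:growth}. Its first assertion is the Kesten--Stigum theorem for these processes \cite{Do,Ne}. We include a proof because the almost sure version in \cite{Ne} assumes slightly more than $b<\infty$. The existence of $u$ is the Seneta--Heyde theorem of Cohn \cite{Co} and of Biggins and Kyprianou \cite{BK}. We follow the multiplicative martingale method of \cite{BK}, giving details because our individuals may have infinitely many children. We quote two results, in the form they take for our process under \CI{}.

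\begin{theorem}[{\cite[Theorem~6.3]{Ne}}]\label{th:nerman}
Assume \CI{}. Let $\chi\ge0$ be a c\`adl\`ag process on $\R_+$, determined by the career, with $\E\sup_ae^{-\beta a}\chi(a)<\infty$. Then almost surely
\[
\frac1{V(T)}\sum_{v:\,\sigma_v\le T}\chi_v(T-\sigma_v)\longrightarrow\int_0^\infty\alpha e^{-\alpha a}\,\E\chi(a)\,\dd a .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.1]{ABM}}]\label{th:abm}
Assume \CI{}, and let $s_1,s_2,\dots$ be the points of $\xi$, with multiplicity. Let $\varphi$ be the Laplace transform of a law on $\R_+$ other than $\delta_0$, such that
\begin{equation}\label{eq:fix}
\varphi(z)=\E\prod_i\varphi(ze^{-\alpha s_i}),\qquad z\ge0.
\end{equation}
Then $L(z)=(1-\varphi(z))/z$ is slowly varying at $0$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{pr:growth}]
\emph{Step 1: Nerman's martingale.} For $n\ge1$, let $\cC_n$ be the set of all children of $0,\dots,n-1$ that are not themselves among $0,\dots,n-1$. Then
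\[
R_n=\sum_{y\in\cC_n}e^{-\alpha\sigma_y}=1+\sum_{v<n}e^{-\alpha\sigma_v}(X_v-1)
\]
is a positive $(\cF_n)$-martingale, with $R_0=1$ and a finite limit $R_\infty$. Since $m(\alpha)=1$, we can fix $h,\delta>0$ with $\E\xi([0,h])>1+\delta$. By the strong law of large numbers, almost surely, for all large $n$,
\begin{equation}\label{eq:coming}
\text{at least $\delta n$ members of $\cC_n$ are born by time $\sigma_n+h$.}
\end{equation}
Hence $\gamma_n=e^{-\alpha\sigma_n}/R_n$ is $O(1/n)$. So is $e^{-\alpha\sigma_n}$, which means that $e^{-\alpha T}V(T)$ is bounded.

Put $\omega(n)=\E[X;X>n]$. Since $\E X=1$, we have $X_n\le n$ eventually, and $\sum_nn^{-2}\E[X^2;X\le n]<\infty$. It follows that $\sum_n\gamma_n^2(X_n-1)^2$ converges almost surely. So does the martingale $\sum_n\gamma_n(X_n\one_{\{X_n\le n\}}-1+\omega(n))$. Taking logarithms in $R_{n+1}/R_n=1+\gamma_n(X_n-1)$, we find that $R_{n+1}/R_n\to1$ and that
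\begin{equation}\label{eq:logR}
\log R_n+\sum_{v<n}\gamma_v\,\omega(v)\quad\text{converges almost surely to a finite limit.}
\end{equation}

\emph{Step 2: Assertion 1.} Let $X(a)=\int_{(a,\infty)}e^{-\alpha s}\xi(\dd s)$ for $a\ge0$, and $X(a)=0$ for $a<0$. Put $G(a)=\E X(a)$ and $\tilde X=\int X(a)\,\dd a$, so that $\int G=\E\tilde X=b$. The measure $\varrho=\sum_ve^{-\alpha\sigma_v}\delta_{\sigma_v}$ has bounded mass on unit intervals, by Step 1. We claim that almost surely
\begin{equation}\label{eq:conv}
\int_T^{T+1}\big|R_{V(s)}-(G*\varrho)(s)\big|\,\dd s\longrightarrow0 .
\end{equation}
Let $G_v(a)=\E[X(a);X>v]$. Since $R_{V(s)}=\sum_ve^{-\alpha\sigma_v}X_v(s-\sigma_v)$, the difference in \eqref{eq:conv} equals
\begin{align*}
&\sum_ve^{-\alpha\sigma_v}X_v(s-\sigma_v)\one_{\{X_v>v\}}-\sum_ve^{-\alpha\sigma_v}G_v(s-\sigma_v)\\
&\qquad+\sum_ve^{-\alpha\sigma_v}\Big(X_v(s-\sigma_v)\one_{\{X_v\le v\}}-(G-G_v)(s-\sigma_v)\Big).
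\end{align*}
The first sum has finitely many non-zero terms, each integrable in $s$. In the second, every term is integrable. The terms with $v\ge v_0$ together contribute $O(\int G_{v_0})$ on any unit interval, and $\int G_{v_0}\to0$ as $v_0\to\infty$. The third sum is a martingale with values in $L^2(\R)$. Its conditional variances are at most $e^{-2\alpha\sigma_v}\E[X\tilde X;X\le v]$, and these are summable because $\sum_{v\ge1}v^{-2}\E[X\tilde X;X\le v]\le2b$. So the third sum belongs to $L^2(\R)$ almost surely. This proves \eqref{eq:conv}.

Let $\varrho_\infty$ be a vague limit point of the shifts $\varrho(T+\cdot)$ as $T\to\infty$. Let $\zeta$ be a smooth, compactly supported probability density, and put $F=\zeta*\varrho_\infty$. Then $F$ and $F'$ are bounded. The function $\zeta*G$ is continuous and directly Riemann integrable, so \eqref{eq:conv} gives $G*F\equiv R_\infty$. The distributional derivative of $G$ is $\delta_0-\nu$, where $\nu(\dd s)=e^{-\alpha s}\E\xi(\dd s)$ is an absolutely continuous probability measure. Hence $F=\nu*F$. By the Choquet--Deny theorem \cite[Section~XI.9]{Fe}, $F$ is constant, and so equals $R_\infty/b$. Thus $\varrho_\infty=(R_\infty/b)\Leb$, and
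\[
e^{-\alpha T}V(T)=\int_{s\le T}e^{-\alpha(T-s)}\varrho(\dd s)\longrightarrow\frac{R_\infty}{\alpha b}.
\]
Now $\sum_v\omega(v)/v<\infty$ if and only if $\E[X\log^+X]<\infty$. In that case \eqref{eq:logR} gives $R_\infty>0$. In the other case, on $\{R_\infty>0\}$ we would have $\gamma_n\sim1/(\alpha bn)$, contradicting \eqref{eq:logR}. This proves Assertion 1, and also Assertion 2 under \KS{}.

\emph{Step 3: The norming under \CI{}.} Apply Theorem \ref{th:nerman} to $\one_{\{a\ge x\}}$, and to $e^{\lambda a}\int_{(a,\infty)}e^{-\lambda s}\xi(\dd s)$ with $\lambda\in[\beta,\alpha]$. Almost surely,
\begin{equation}\label{eq:ratio}
\frac{V(T-x)}{V(T)}\to e^{-\alpha x},\qquad\frac1{V(T)}\sum_{y\in\cC_{V(T)}}e^{-\lambda(\sigma_y-T)}\to c_\lambda,
\end{equation}
where $c_\lambda\to c_\alpha=\alpha b$ as $\lambda\uparrow\alpha$. In particular, $\sigma_n\sim\alpha^{-1}\log n$.

Choose $c(T)$ with $\E e^{-V(T)/c(T)}=1/2$, so that $c(T)\to\infty$, and put $g_T(x)=1-\E e^{-V(T-x)/c(T)}$. For large $x$, use \eqref{eq:coming} with $n=\lceil e^{\beta x}/\delta\rceil$. With probability at least $3/4$, at least $e^{\beta x}$ members of $\cC_n$ are born by time $x$. Given $\cF_n$, their subtrees are independent copies of the process. Therefore $1/2\le1/4+(1-g_T(x))^{e^{\beta x}}$, and so
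\begin{equation}\label{eq:g}
g_T(x)\le Ce^{-\beta x}\quad\text{for all }T\ge0,\ x\in\R .
\end{equation}
Along a subsequence, $V(T)/c(T)$ converges in law on $[0,\infty]$. Let $\varphi$ be the Laplace transform of the limit. By \eqref{eq:ratio}, $g_T(x)\to1-\varphi(e^{-\alpha x})$ along this subsequence. So $\varphi(1)=1/2$, and $\varphi(0+)=1$ by \eqref{eq:g}. For $T\ge x$, the branching property gives
\[
1-g_T(x)=e^{-1/c(T)}\,\E\prod_i\big(1-g_T(x+s_i)\big).
\]
Since $\sum_ie^{-\beta s_i}<\infty$ almost surely, \eqref{eq:g} allows us to pass to the limit and obtain \eqref{eq:fix}. The root has at least one child, and has at least two with some probability $r>0$. So \eqref{eq:fix} gives $\varphi(\infty)\le(1-r)\varphi(\infty)+r\varphi(\infty)^2$, whence $\varphi(\infty)=0$.

By \eqref{eq:fix}, $M_n(z)=\prod_{y\in\cC_n}\varphi(ze^{-\alpha\sigma_y})$ is a bounded martingale with mean $\varphi(z)$. The function $L$ of Theorem \ref{th:abm} is non-increasing and slowly varying. By Potter's bounds \cite[Theorem~1.5.6]{BGT}, for $z,\eps>0$ and large $T$,
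\[
1-\eps\le L(ze^{-\alpha(T+a)})/L(e^{-\alpha T})\le(1+\eps)e^{\eps a}\quad\text{for all }a\ge0.
\]
Together with \eqref{eq:ratio}, this yields
\[
-\log M_{V(T)}(z)\sim z\,\alpha b\,L(e^{-\alpha T})e^{-\alpha T}V(T).
\]
Hence $\alpha bL(e^{-\alpha T})e^{-\alpha T}V(T)$ converges almost surely, and its limit has Laplace transform $\varphi$. The limit therefore lies in $(0,\infty)$. By Karamata's representation theorem \cite[Theorem~1.3.1]{BGT}, $\log L(e^{-\alpha T})-\psi(T)$ converges for some $\psi$ with the stated properties.

\emph{Step 4: Proof of \eqref{eq:psi} under \CI{}.} By \eqref{eq:ratio},
\[
R_{V(T)}\sim\alpha be^{-\alpha T}V(T)\sim\alpha b\cW e^{-\psi(T)}.
\]
As $R_{n+1}/R_n\to1$, this also gives $\gamma_n\sim1/(\alpha bn)$. By \eqref{eq:logR}, $\psi(T)-\sum_{v<V(T)}\gamma_v\omega(v)$ converges. Comparing $\sum\omega(v)/v$ with the integral formula for $D$, and using $V\sim\cW u$, we obtain \eqref{eq:psi}.
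\end{proof}

\subsection{Almost Sure Estimates}
In this subsection we prove Assertions 2 and 3 of Theorem \ref{th:general}. The first lemma is a standard exponential supermartingale bound; see \cite{Fr}, and \cite{BL} for the use of such bounds in preferential attachment.

\begin{lemma}\label{le:conc}
Let $\Gamma_v\in\cF_{v+1}$, and suppose that $M=\sum_v\one_{\Gamma_v}$ and $\Lambda=\sum_v\PP(\Gamma_v\mid\cF_v)$ are almost surely finite. For $0<\eps\le1$ and $z>0$,
\[
\PP\big(|M-\Lambda|>\eps\Lambda+z/\eps\big)\le2e^{-z}.
\]
\end{lemma}
\begin{proof}
For real $\lambda$, the partial sums $M_n,\Lambda_n$ make $\exp(\lambda M_n-(e^\lambda-1)\Lambda_n)$ a supermartingale. Apply Fatou's lemma and Markov's inequality with $\lambda=\pm\eps$, using $e^{\pm\eps}-1\le\pm\eps+\eps^2$.
\end{proof}

Let $M(T,A)$ be the number of individuals whose state at time $T$ lies in $A$. Put $\kappa_A(a)=\PP(S(a)\in A)$ for $a\ge0$, and $\kappa_A(a)=0$ for $a<0$. For deterministic $T$, Lemma \ref{le:conc} applies to $M(T,A)$ with
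\[
\Lambda(T,A)=\sum_v\kappa_A(T-\sigma_v).
\]

\begin{lemma}\label{le:comp}
Fix $K\ge0$ and $\eps>0$. There are $\delta>0$ and an almost surely finite $C$ such that the following holds almost surely for all large $t$. If $|T-T_t|\le\delta$ and $e^{Ka}\kappa_A(a)$ is non-decreasing in $a$, then both $\Lambda(T,A)$ and $\cW Q^T(A)$ differ from $Q_t(A)$ by at most $\eps Q_t(A)+C$.
\end{lemma}
\begin{proof}
Fix $\delta>0$. By \eqref{eq:u}, there is $y_0$ such that, for large $t$,
\[
e^{-2\alpha\delta}\le\cW u'(T-a)/u'(\theta_t-a)\le e^{2\alpha\delta}\quad\text{whenever }\theta_t-a\ge y_0.
\]
The other ages contribute a bounded amount to $\cW Q^T(A)$ and to $Q_t(A)$.

Next let $I_j=[j\delta,(j+1)\delta)$. For large $j$, the number of births in $I_j$ is within a factor $e^{2\alpha\delta}$ of both $\cW\int_{I_{j-1}}u'$ and $\cW\int_{I_{j+1}}u'$. For $s^-\in I_{j-1}$, $s\in I_j$ and $s^+\in I_{j+1}$,
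\[
e^{-2K\delta}\kappa_A(T-s^+)\le\kappa_A(T-s)\le e^{2K\delta}\kappa_A(T-s^-).
\]
Sum over $j$, using $\kappa_A\le1$ for the small values of $j$. Up to a bounded additive error, $\Lambda(T,A)$ is within a factor $e^{2(\alpha+K)\delta}$ of $\cW\int\kappa_A(T-s)u'(s)\,\dd s=\cW Q^T(A)$. Now take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}, Assertion 2]
Fix a small $\eps>0$. Lemma \ref{le:comp} applies to the sets $A_{\ge k,B}$ with $K=0$; let $\delta$ be as given there. For each $T\in\delta\N$ and $j\in\N_0$, select the smallest and the largest $k$, if any, with
\[
(1+\eps)^j\le Q^T(A_{\ge k,B})<(1+\eps)^{j+1}.
\]
As $Q^T$ has mass $u(T)$, this selects $O(T)$ deterministic values of $k$. Apply Lemma \ref{le:conc} with $z=3\log T$, and the Borel--Cantelli lemma. Almost surely, for all large $T\in\delta\N$ and all selected $k$,
\[
|M(T,A_{\ge k,B})-\Lambda(T,A_{\ge k,B})|\le\eps\Lambda(T,A_{\ge k,B})+3\eps^{-1}\log T .
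\]
Let $t$ be large, let $Q_t(A_{\ge k,B})\ge n_t$, and let $T^-\le T_t\le T^+$ be consecutive points of $\delta\N$. By Lemma \ref{le:comp}, $Q^{T^\pm}(A_{\ge k,B})\ge1$. So there are values $k^+\le k\le k^-$, selected at $T^+$ and $T^-$ respectively, such that $Q^{T^\pm}(A_{\ge k^\pm,B})$ is within a factor $1+\eps$ of $Q^{T^\pm}(A_{\ge k,B})$. By monotonicity,
\[
M(T^-,A_{\ge k^-,B})\le N(t,A_{\ge k,B})\le M(T^+,A_{\ge k^+,B}).
\]
Apply Lemma \ref{le:comp} to $k^\pm$ and to $k$. Both bounds differ from $Q_t(A_{\ge k,B})$ by at most an absolute constant times $\eps Q_t(A_{\ge k,B})$, plus $O(\log\log t)$, uniformly in $k$. The assertion follows.
\end{proof}

If $p(A_{\ge k,B})=0$, then almost surely no vertex ever enters $A_{\ge k,B}$. Taking differences, we deduce that for all fixed $k$ and $B$,
\begin{equation}\label{eq:fixed}
N(t,A_{k,B})/(\ell t)\to p(A_{k,B})\quad\text{almost surely}.
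\end{equation}

\begin{proof}[Proof of Theorem \ref{th:general}, Assertion 3]
We may assume that $\mu(B)>0$. Then $p(A_{0,B})>0$, and \eqref{eq:fixed} settles the case $k=0$. Let $k\ge1$, and suppose that $f(0,\cdot)\le K$ on $B$. By the lack of memory of $E_0$, we have $\kappa_{A_{k,B}}(a+h)\ge e^{-Kh}\kappa_{A_{k,B}}(a)$ for $h\ge0$. So Lemma \ref{le:comp} applies.

Divide each interval $[j,j+1)$ into $\lceil e^{2\alpha j}\rceil$ equal cells. For a cell $[T,T')$, let $M'$ count the individuals with weight in $B$ whose $k$th or $(k+1)$st reproduction occurs in $(T,T']$. Given a weight in $B$, both $\tau_k$ and $\tau_{k+1}$ have density at most $K$ on $\R_+$. The quantity $\Lambda$ corresponding to $M'$ is therefore at most $2Ke^{-2\alpha j}V(j+1)$, which tends to $0$.

Apply Lemma \ref{le:conc} with $z=5\alpha j$ to $M'$ and to $M(T,A_{k,B})$, for every cell and every $k\le e^{2\alpha j}$. The error probabilities are summable. So almost surely, uniformly in the cell and in $k$, for large $j$,
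\[
M'=O(j),\qquad|M(T,A_{k,B})-\Lambda(T,A_{k,B})|\le\eps\Lambda(T,A_{k,B})+O(j).
\]
If $T_t\in[T,T')$, then $|N(t,A_{k,B})-M(T,A_{k,B})|\le M'$ and $j\sim\alpha^{-1}\log t$. Finally, if $t$ is large and $Q_t(A_{k,B})\ge n_t$, then $N(t,A_{\ge k,B})\ge1$ by Assertion 2. Hence $k\le t\le e^{2\alpha j}$, and Lemma \ref{le:comp} completes the proof.
\end{proof}

\subsection{A Law of Large Numbers at Most Times}
We first show that the birth rate is close to its predicted value in a local $L^1$ sense. For fixed $H>0$, put
\[
\Delta(y)=\int_{-H}^H\big|\ell\cZ(y+h)-\cW e^{\alpha h}u'(y)\big|\,\dd h .
\]

\begin{lemma}\label{le:rate}
Almost surely, $\liminf_{t\to\infty}\cZ_t/t\ge\alpha$, and $\Delta(y)=o(u'(y))$ as $y\to\infty$.
\end{lemma}
\begin{proof}
The formula for $p$ gives $\ell\,p(f)=\alpha m(\alpha)=\alpha$. Approximate $f$ from below by simple functions and use \eqref{eq:fixed}. This proves the first statement. It follows that
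\[
\ell\cZ(y+h)\ge(1-o(1))\cW e^{\alpha h}u'(y)\quad\text{uniformly in }|h|\le H.
\]
On the other hand, $\int_0^{T_t}\cZ(s)\,\dd s=e_0+\dots+e_{t-1}\sim t$, so $\ell\int_0^T\cZ(s)\,\dd s\sim\cW u(T)$. Consequently
\[
\int_{-H}^H\ell\cZ(y+h)\,\dd h\sim\cW u'(y)\int_{-H}^He^{\alpha h}\,\dd h .
\]
The last two displays imply the second statement.
\end{proof}

We will use Lenglart's inequality \cite[Lemma~I.3.30]{JS} in two forms. Suppose that $M$ is the final value of a locally square integrable martingale started at $0$, with predictable quadratic variation $\Lambda$. Then
\[
\PP(|M|>\eps)\le\delta/\eps^2+\PP(\Lambda\ge\delta)\qquad(\eps,\delta>0).
\]
If instead $M$ is the final value of an increasing process with compensator $\Lambda$, the same holds with $\delta/\eps$ in place of $\delta/\eps^2$.

For a sequence of functions $\phi_t:\bS\to\R_+$, write
\[
\Phi_t(T)=\sum_{v:\,\sigma_v\le T}\phi_t(S_v(T-\sigma_v)).
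\]
Call the sequence \emph{good} if, for every $H>0$, we have $\Phi_t(\theta_t+h)\to\cW e^{\alpha h}$ in measure with respect to $\dd h\otimes\PP$ on $[-H,H]\times\Omega$. Since $u'(\theta_t)\sim\alpha\ell t$, Lemma \ref{le:rate} shows that $\phi_t=f/(\alpha t)$ is good.

\begin{lemma}\label{le:good}
If $Q_t(\phi_t)=1$ and \eqref{eq:lind} holds, then $(\phi_t)$ is good.
\end{lemma}
\begin{proof}
By \eqref{eq:lind}, we can write $\phi_t=\phi_t'+\phi_t''$, where $0\le\phi_t'\le\eps_t\to0$, $\phi_t''\ge0$ and $Q_t(\phi_t'')\to0$. Let $\Phi_t'$ and $\Phi_t''$ be the corresponding sums. Let $\kappa_t(a)=\E\phi_t'(S(a))$ and $\kappa_t''(a)=\E\phi_t''(S(a))$, both extended by $0$ to $a<0$.

Along the filtration $(\cF_n)$, the sum $\Phi_t''(T)$ has compensator $\sum_v\kappa_t''(T-\sigma_v)$. By \eqref{eq:u}, $\sup_yV(y+H)/u'(y)<\infty$ almost surely. Therefore
\[
\int_{-H}^H\sum_v\kappa_t''(\theta_t+h-\sigma_v)\,\dd h\le\int_0^\infty\kappa_t''(a)V(\theta_t-a+H)\,\dd a=O(Q_t(\phi_t''))\to0 .
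\]
Integrating Lenglart's inequality over $h$ shows that $\Phi_t''(\theta_t+h)\to0$ in measure.

For the bounded part, put
\[
\Lambda_1(T)=\sum_v\kappa_t(T-\sigma_v),\qquad\Lambda_2(T)=\ell\int_0^T\kappa_t(T-s)\cZ(s)\,\dd s .
\]
By Fubini's theorem,
\[
\int_{-H}^H\big|\Lambda_2(\theta_t+h)-\cW e^{\alpha h}Q_t(\phi_t')\big|\,\dd h\le\int_0^\infty\kappa_t(a)\Delta(\theta_t-a)\,\dd a .
\]
Given $\delta>0$, Lemma \ref{le:rate} provides $y_0$ such that the right side is at most $\delta Q_t(\phi_t')+\eps_t\int_{-\infty}^{y_0}\Delta(y)\,\dd y$. The last integral is finite. So $\Lambda_2(\theta_t+h)\to\cW e^{\alpha h}$ in measure.

Now fix $T$. In the natural filtration of the growing tree, $\Lambda_1(T)-\kappa_t(T)-\Lambda_2(T)$ is the value at time $T$ of a locally square integrable martingale. Its predictable quadratic variation is at most $\ell\eps_t\Lambda_2(T)$. Along $(\cF_n)$, the difference $\Phi_t'(T)-\Lambda_1(T)$ is the final value of a martingale with predictable quadratic variation at most $\eps_t\Lambda_1(T)$. Apply Lenglart's inequality to these two martingales in turn, with $T=\theta_t+h$, and integrate over $h$. This shows that $\Lambda_1(\theta_t+h)$, and then $\Phi_t'(\theta_t+h)$, converge in measure to $\cW e^{\alpha h}$.
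\end{proof}

\subsection{Passing to a Given Step}
The \emph{subtree} of an Ulam--Harris label $z$ consists of $z$ and its descendants. Let $V^z(T)$ be its size at time $T$. The subtree is a copy of the whole process, delayed by the independent time $\sigma_z$. So $V^z(T)/u(T)$ has a limit $\cW_z$, which is almost surely positive on $\{\sigma_z<\infty\}$. Fix $H>0$, and let $J_t=(\theta_t-H,\theta_t+H]$.

\begin{lemma}\label{le:avoid}
Fix a label $z$. Let $\cB_t\subseteq J_t$ be random sets that are predictable in the natural filtration of the growing tree, and are determined by the careers outside the subtree of $z$. If $\Leb(\cB_t)\to0$ in probability, then
\[
\PP(T_{t+1}\in\cB_t,\ \sigma_z<\infty)\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
The number of steps that occur at times in $\cB_t$ has compensator
\[
\int_{\cB_t}\cZ(s)\,\dd s\le\Delta(\theta_t)+O(t)\Leb(\cB_t).
\]
By Lemma \ref{le:rate} and Lenglart's inequality, this number is $o(t)$ in probability.

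Call a step \emph{inner} if the parent lies in the subtree of $z$, and \emph{outer} otherwise. Let $O_1<O_2<\cdots$ be the times of the outer steps, with $O_0=0$, and $O_j=\infty$ if there is no $j$th outer step. These times are determined by the careers outside the subtree. So is $K_t=\#\{j\ge1:O_j\in\cB_t\}$, and $K_t/t\to0$ in probability.

From now on we work on $\{\sigma_z<\infty\}$. The inner steps occur at times $\eta+U_n$, $n\ge1$, where $\eta=\sigma_z+E_0^z/f(0,W_z)$ and $0=U_1<U_2<\cdots$. Let $\mathcal G$ be generated by all the career variables except $E_0^z$. Then the $O_j$, the $U_n$ and $\cB_t$ are $\mathcal G$-measurable. Given $\mathcal G$, the time $\eta$ has a density bounded by $f(0,W_z)$.

The proportion of inner steps tends to $\cW_z/\cW>0$. It therefore suffices to fix $\delta>0$, and to consider the event that $T_{t+1}\in\cB_t$ and that the number $n$ of inner steps among the first $t+1$ is at least $\delta t$. On this event, according as step $t+1$ is inner or outer, either
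\[
\eta+U_n\in\cB_t\cap(O_{t+1-n},O_{t+2-n}),
\]
or
\[
O_{t+1-n}\in\cB_t\quad\text{and}\quad U_n<O_{t+1-n}-\eta<U_{n+1}.
\]
The intervals $(O_{t+1-n},O_{t+2-n})$ are disjoint for different $n$. Hence $\eta$ belongs to a $\mathcal G$-measurable set of Lebesgue measure at most
\begin{equation}\label{eq:meas}
\Leb(\cB_t)+\sum_{\delta t\le n\le t}(U_{n+1}-U_n)\one_{\{O_{t+1-n}\in\cB_t\}} .
\end{equation}
Apply Lemma \ref{le:rate} to the subtree. Almost surely, for large $n$, we have $U_{n+1}-U_n\le2e_n'/(\alpha n)$, where the $e_n'$ are standard exponentials independent of the outside careers. For large $t$, the sum in \eqref{eq:meas} is then at most
\[
\frac2{\alpha\delta t}\sum_{\delta t\le n\le t}e_n'\one_{\{O_{t+1-n}\in\cB_t\}}.
\]
Given the outside careers, this has mean at most $2K_t/(\alpha\delta t)$. So \eqref{eq:meas} tends to $0$ in probability. The conditional probability of our event given $\mathcal G$ is at most $f(0,W_z)$ times \eqref{eq:meas}, and bounded convergence finishes the proof.
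\end{proof}

\begin{prop}\label{pr:transfer}
If $(\phi_t)$ is good, then $N(t,\phi_t)\to1$ in probability.
\end{prop}
\begin{proof}
Fix labels $x$ and $y$, neither of which lies in the subtree of the other. Let $\Phi_t^x$ be the contribution of the subtree of $x$ to $\Phi_t$. Conditioning on $\sigma_x$ shows that $\Phi_t^x(\theta_t+h)\to\cW_xe^{\alpha h}$ in measure on bounded intervals. For $\eps>0$, let
\[
\cB_t=\Big\{T\in J_t:\Big|\Phi_t^x(T-)-\frac{V^x(\theta_t-H)}{u(\theta_t-H)}e^{\alpha(T-\theta_t)}\Big|>\eps\Big\}.
\]
Define $\cB_t'$ in the same way, with $\Phi_t-\Phi_t^x$ and $V-V^x$ in place of $\Phi_t^x$ and $V^x$. Both sets are predictable, and their Lebesgue measures tend to $0$ in probability. The set $\cB_t$ is determined by the careers outside the subtree of $y$. The set $\cB_t'$ is determined by those outside the subtree of $x$. By Lemma \ref{le:avoid},
\[
\PP\big(T_{t+1}\in\cB_t\cup\cB_t',\ \sigma_x<\infty,\ \sigma_y<\infty\big)\longrightarrow0 .
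\]
Since $N(t,\phi_t)=\Phi_t(T_{t+1}-)$, if $T_{t+1}\in J_t\setminus(\cB_t\cup\cB_t')$ then
\[
\Big|N(t,\phi_t)-\frac{V(\theta_t-H)}{u(\theta_t-H)}e^{\alpha(T_{t+1}-\theta_t)}\Big|\le2\eps .
\]
By \eqref{eq:u}, the subtracted term tends to $1$, and $\limsup_t\PP(T_{t+1}\notin J_t)\to0$ as $H\to\infty$. Hence $N(t,\phi_t)\to1$ in probability on $\{\sigma_x<\infty,\sigma_y<\infty\}$. By \eqref{eq:fixed}, the tree eventually has two leaves. So these countably many events cover a set of probability one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}, Assertion 1, and of Theorem \ref{th:parti}]
Apply Proposition \ref{pr:transfer} to $\phi_t/Q_t(\phi_t)$, which is good by Lemma \ref{le:good}, and to $f/(\alpha t)$. Indicator functions with $Q_t(A_t)\to\infty$ satisfy \eqref{eq:lind}.
\end{proof}

\section{Analysis of RIF Trees when KS Fails}\label{sec:neg}

\subsection{Necessity of the Conditions}
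Under \ND{}, the state of certain vertices determines their age up to a bounded error. We use this to detect any deviation of $V(T)$ from purely exponential growth.

\begin{theorem}\label{th:converse}
Assume \ND{}.
\begin{enumerate}
\item If \KS{} fails, there are sets $A_t$ with $t\,p(A_t)\to\infty$ such that
\[
\frac{N(t,A_t)}{\ell t\,p(A_t)}\longrightarrow\infty\quad\text{in probability.}
\]
\item If \CI{} holds, $1\le n_t\le t$, $n_t\to\infty$ and \eqref{eq:range} fails, there are sets $A_t$ with $t\,p(A_t)\ge n_t$ for which \eqref{eq:law} fails.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{th:range}, this gives the following characterisation, in which \CI{} is not assumed.

\begin{cor}\label{co:iff}
A RIF tree satisfying \ND{} obeys the whole-range law if and only if it satisfies \KS{}.
\end{cor}

\begin{proof}[Proof of Theorem \ref{th:converse}]
Choose $K$ such that $B_0=\{w:\sum_if(i,w)^{-2}\le K\}$ has positive measure. Let $\Sigma_k(w)=\sum_{i<k}1/f(i,w)$. For $w\in B_0$,
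\[
e^{-\alpha\Sigma_k(w)}\le\E[e^{-\alpha\tau_k}\mid W=w]\le e^{-\alpha\Sigma_k(w)+\alpha^2K/2}.
\]
Since $m(\alpha)<\infty$, after removing a null set we may assume that $\Sigma_k(w)\to\infty$ for all $w\in B_0$. For $x>0$ and $w\in B_0$, let $k_x(w)$ be the least $k$ with $\Sigma_k(w)\ge x$. Put
\[
A^x=\{(k,w):w\in B_0,\ k\ge k_x(w)\},\qquad\tau(x)=\tau_{k_x(W)} .
\]
Given any weight in $B_0$, the variable $\tau(x)$ has mean in $[x,x+\sqrt K]$ and variance at most $K$. There are also constants $c_1,c_2>0$ with
\[
c_1e^{-\alpha x}\le p(A^x)=\E[e^{-\alpha\tau(x)};W\in B_0]\le c_2e^{-\alpha x}.
\]

For Assertion 1, we first note that $e^{-\alpha T}V(T)\to0$ in probability. If $m(\alpha)=1$ and $b<\infty$, this is Proposition \ref{pr:growth}. Otherwise $\nu(\dd s)=e^{-\alpha s}\E\xi(\dd s)$ is defective or has infinite mean, and the renewal theorem \cite[Section~XI.1]{Fe} gives
\[
e^{-\alpha T}\E V(T)=\sum_{n\ge0}\int_{[0,T]}e^{-\alpha(T-s)}\nu^{*n}(\dd s)\longrightarrow0 .
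\]
So there are constants $g_t\to\infty$ with $\PP(T_t\ge\alpha^{-1}\log t+2g_t)\to1$. Choose integers $r_t\le t$ tending to infinity so slowly that $\PP(\sigma_{r_t}\le g_t)\to1$. Let
\[
x_t=\alpha^{-1}\log(t/\sqrt{r_t}),\qquad A_t=A^{x_t}.
\]
Then $t\,p(A_t)$ is of order $\sqrt{r_t}$. With probability tending to one, every $v\le r_t$ with $W_v\in B_0$ and $\tau^v(x_t)\le x_t+g_t$ is counted by $N(t,A_t)$. The number of such $v$ is binomial, with success probability tending to $\mu(B_0)$. Thus $N(t,A_t)\ge r_t\mu(B_0)/2$ with probability tending to one, which proves Assertion 1.

For Assertion 2, take a subsequence along which $D(t)-D(n_t)\ge c>0$, and let $A_t=\bS$ off it. Along the subsequence, $t/n_t\to\infty$. Define $x_t$ by $c_1te^{-\alpha x_t}=n_t$, and let $A_t=A^{x_t}$. Since $Q_t(A^x)=\E[u(\theta_t-\tau(x));W\in B_0]$, we have
\[
\frac{Q_t(A_t)}{\ell t\,p(A_t)}=\E^*_t\big[e^{\psi(\theta_t)-\psi(\theta_t-\tau(x_t))}\big],
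\]
where $\PP_t^*$ has density proportional to $e^{-\alpha\tau(x_t)}\one_{B_0}(W)$. Under $\PP_t^*$, given $W$, the variable $\tau(x_t)$ is a sum of independent exponentials with rates $f(i,W)+\alpha$, $i<k_{x_t}(W)$. Its mean is within $\sqrt K+\alpha K$ of $x_t$, and its variance is at most $K$. So $\tau(x_t)-x_t$ is tight.

By \eqref{eq:psi}, $\psi$ is bounded below. Therefore $\alpha(\theta_t-x_t)=\log(\ell n_t/c_1)+\psi(\theta_t)\to\infty$. As $\psi'\to0$, it follows that
\[
\frac{Q_t(A_t)}{\ell t\,p(A_t)}\ge(1-o(1))e^{d_t},\qquad d_t=\psi(\theta_t)-\psi(\theta_t-x_t).
\]
Here $d_t\ge-o(1)$ by \eqref{eq:psi}, and $u(\theta_t-x_t)=\ell n_te^{d_t}/c_1$. Along any further subsequence on which $d_t$ is bounded, \eqref{eq:psi} gives $d_t\ge c/(\alpha b)-o(1)$. Hence $\liminf d_t>0$. In particular $Q_t(A_t)\to\infty$, and Theorem \ref{th:general} shows that \eqref{eq:law} fails.
\end{proof}

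\subsection{Degrees on the Logarithmic Scale}
The next theorem needs none of our three conditions. In particular, it applies when there is condensation, that is, when $m(\alpha)<1$.

\begin{theorem}\label{th:log}
For every $B\subseteq\R_+$, almost surely,
\[
\sup_{k\ge0}\Big|\log\frac{1+N(t,A_{\ge k,B})}{1+t\,p(A_{\ge k,B})}\Big|=o(\log t).
\]
\end{theorem}
\begin{proof}
We first show that $\log V(T)\sim\alpha T$ almost surely. The upper bound follows from our bound on $\E V(T)$, by Markov's inequality and the Borel--Cantelli lemma at integer times. For the lower bound, let $0<\beta<\alpha$. For large $K$, the fitness function $f(k,w)\one_{\{k<K\}}$ satisfies \CI{} with this $\beta$. It defines a subpopulation, which eventually exceeds $e^{\beta T}$ by Proposition \ref{pr:growth}. In particular, $T_t\sim\alpha^{-1}\log t$.

Fix $\eps>0$ and write $q_k=p(A_{\ge k,B})=\E[e^{-\alpha\tau_k};W\in B]$. For large $T$, we have $e^{\alpha s-\eps T}-1\le V(s)\le e^{\alpha s+\eps T}$ for all $s\le T$. Since $\Lambda(T,A_{\ge k,B})=\int V(T-s)\,\PP(\tau_k\in\dd s,W\in B)$, it follows that
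\[
e^{(\alpha-\eps)T}q_k-1\le\Lambda(T,A_{\ge k,B})\le e^{(\alpha+\eps)T}q_k .
\]
Apply Lemma \ref{le:conc}, with $1/2$ in the role of $\eps$ and with $z=3\alpha T$, for integers $T$ and $k\le e^{2\alpha T}$. Almost surely, $1+M(T,A_{\ge k,B})$ and $1+\Lambda(T,A_{\ge k,B})$ agree up to a factor $O(T)$, uniformly in these $k$. Placing $T_t$ between consecutive integers proves the theorem for $k\le t$. For $k>t$, we have $N(t,A_{\ge k,B})=0$ and $tq_k\le kq_k\le m(\alpha)\le1$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Generalised Preferential Attachment with Fitness}
Let $f(k,w)=g(w)k+h(w)$, where $g\ge0$, $h>0$ and $\PP(g(W)>0)>0$. This is the affine model of \cite[Section~3]{Iy}, and it satisfies \ND{}. Write $g=g(W)$ and $h=h(W)$. Given $W$, the intensity of $\xi$ is $\ell he^{gs}\,\dd s$. Since $m(\alpha)\le1$, the variable $d=\alpha-g$ is almost surely positive, and
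\[
m(\alpha)=\ell\,\E[h/d],\qquad b=\ell\,\E[h/d^2].
\]

\begin{cor}
This tree obeys the whole-range law if and only if
\[
\ell\,\E[h/d]=1,\qquad\E[h/d^2]<\infty\qquad\text{and}\qquad\E[(h/d)\log^+h]<\infty .
\]
\end{cor}
\begin{proof}
Given $W$, the reproduction process is a linear birth process with immigration. Thus $X=\ell\sum_je^{-\alpha s_j}X^{(j)}$, where $(s_j)$ is now a Poisson process of rate $h$. The $X^{(j)}$ are independent copies of $\int_0^\infty\alpha e^{-\alpha s}Y(s)\,\dd s$, for a Yule process $Y$ of rate $g$. Since $Y(s)$ has second moment at most $2e^{2gs}$, Minkowski's inequality bounds the second moment of $X^{(j)}$ by $2\alpha^2/d^2$. Therefore
\[
\E[X\mid W]=\ell h/d,\qquad\operatorname{Var}(X\mid W)\le\ell^2\alpha h/d^2 .
\]
Jensen's inequality, applied to the conditional law of $X$ and to its size-biased version, gives
\[
\frac{\ell h}d\log\Big(1+\frac{\ell h}d\Big)\le\E[X\log(1+X)\mid W]\le\frac{\ell h}d\log\Big(1+\frac{\ell(h+\alpha)}d\Big).
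\]
The first logarithm is at least $\log^+h-C$, and the second is at most $\log^+h+1/d+C$, for a constant $C$. So, given the first two conditions, the third is equivalent to $\E[X\log^+X]<\infty$. Now apply Corollary \ref{co:iff}.
\end{proof}

For additive fitness, $g\equiv1$, Condition \CI{} holds whenever $\E h<\infty$. The whole-range law holds exactly when $\E[h\log^+h]<\infty$. For the Bianconi--Barab\'asi tree, take $\ell=1$ and $g=h=W$, where $W$ has essential supremum $1$. The law holds if $\E[W/(1-W)]>1$, and fails if $\E[W/(1-W)]<1$. At the critical point, where \CI{} fails, it holds exactly when $\E[(1-W)^{-2}]<\infty$.

\subsection{Optimality of the Almost Sure Thresholds}
Let $\ell=1$, let $W$ take positive integer values with $1<\E W<\infty$, and set
\begin{equation}\label{eq:example}
f(k,w)=2^k\one_{\{k<w\}} .
\end{equation}
Then $m(0+)=\E W$, so \CI{} holds. The out-degree of a vertex never exceeds its weight. Take $B=\R_+$. With $c=\prod_{i\ge0}2^i/(2^i+\alpha)>0$, we have
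\[
p(A_{k,B})\ge c\,\PP(W=k),\qquad p(A_{\ge k,B})\ge c\,\PP(W\ge k).
\]
Suppose now that $\PP(W=k)$ is proportional to $k^{-3}$. As $X\le W$, Condition \KS{} holds. We show that Assertions 2 and 3 of Theorem \ref{th:range} fail if $n_t$ is a small constant multiple of $\log\log t$ or of $\log t$, respectively.

For the tails, let $t_j=2^{j^2}$, and choose $k_j$ with $t_j\PP(W\ge k_j)\sim\frac12\log j$. The events that $W_v<k_j$ for all $t_{j-1}<v\le t_j$ are independent, with probabilities $j^{-1/2+o(1)}$. The probabilities that $W_v\ge k_j$ for some $v\le t_{j-1}$ are summable. So almost surely $N(t_j,A_{\ge k_j,B})=0$ infinitely often, although $t_jp(A_{\ge k_j,B})$ is at least a constant multiple of $\log\log t_j$.

For individual degrees, consider the $t^{1/3+o(1)}$ values of $k$ with
\[
\tfrac1{20}\log t\le t\,\PP(W=k)\le\tfrac1{10}\log t .
\]
Each is absent from $W_0,\dots,W_t$ with probability at least $t^{-1/10-o(1)}$, and these events are pairwise negatively correlated. By Chebyshev's inequality, with probability tending to one some such $k$ is absent. A vertex of out-degree $k$ and larger weight would have fitness $2^k>2\alpha t$. By Theorem \ref{th:parti}, with probability tending to one no vertex has such a fitness. Thus $N(t,A_{k,B})=0$ for some $k$ with $t\,p(A_{k,B})\ge(c/20)\log t$.

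\subsection{The Role of Condition ND}
Keep \eqref{eq:example}, but let $\E[W\log W]=\infty$. Since $X\ge W\exp(-\alpha\sum_i2^{-i}E_i)$, Condition \KS{} fails. Nevertheless, the whole-range law holds.

To see this, let $\zeta_{k,w}$ be a sum of independent exponentials with rates $f(i,w)+\alpha$, $0\le i\le k$. For $k\le w$, its density is proportional to $e^{-\alpha a}\PP(S(a)=(k,w)\mid W=w)$. Hence
\[
\frac{\dd Q_t}{\dd(\ell t\,p)}(k,w)=\E\rho_t(\zeta_{k,w}),\qquad\rho_t(a)=\frac{u'(\theta_t-a)e^{\alpha a}}{\alpha\ell t}.
\]
We have $\rho_t\to1$ locally uniformly, and $\rho_t(a)\le\frac32e^{\alpha a/2}$. Every $\zeta_{k,w}$ with $k\le w$ is stochastically dominated by
\[
\zeta=E_0/\alpha+\sum_{i\ge0}E_{i+1}/(2^i+\alpha),
\]
and $\E e^{\alpha\zeta/2}<\infty$. So the density tends to $1$ uniformly, and Theorem \ref{th:general} gives the whole-range law. Thus Corollary \ref{co:iff} is false without \ND{}.

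\begin{thebibliography}{99}
\bibitem{Fr} D. Freedman, \emph{Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product}, Ann. Probab. 1 (1973), 910--925.
\end{thebibliography}

\end{document}
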